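\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\hh}{\hat h}
\newcommand{\ip}[1]{\lfloor #1\rfloor}
\newcommand{\nint}[1]{\lfloor #1\rceil}
\newcommand{\fpa}[1]{\lVert #1\rVert_{\RR/\ZZ}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Hilbert's tenth problem and generalised polynomials]{Hilbert's tenth problem for extensions of Presburger arithmetic by generalised polynomials}
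\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that solvability of systems of equations built from addition and a generalised polynomial $g$ is undecidable, unless $g$ stays within a bounded distance of finitely many linear functions outside a set of density zero. If $g$ is also computable, then positive existential formulas define all recursively enumerable sets. The last statement is false without computability.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A \emph{generalised polynomial} is a sequence obtained from real polynomials by taking sums, products and integer parts. Konieczny \cite[Thm.~A]{Kon} proved that the first-order theory of $(\ZZ;<,+,g)$ is undecidable for
\begin{equation}\label{eq:kon}
g(n)=\nint{\beta n\nint{\alpha n}},
\end{equation}
where $\beta\ne0$ and $1,\alpha,\alpha^2$ are linearly independent over $\QQ$. He removed the order from the language by means of a Waring-type theorem of Neale. He also conjectured that the theory of $(\ZZ;<,+,g)$ is undecidable for every generalised polynomial $g\colon\ZZ\to\ZZ$ with
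\begin{equation}\label{eq:growth}
\liminf_{n\to\infty}|g(n)|/n^2>0.
\end{equation}
Related undecidability results were obtained by Brown and Konieczny \cite{BrK} for Hardy field sequences, and by Karimov, Nieuwveld and Ouaknine \cite{KNO} for many linear recurrences and arithmetic functions.

These results concern full first-order theories. Undecidability of the existential fragment is a stronger property. For example, Presburger arithmetic with predicates for the powers of $2$ and of $3$ is undecidable \cite{HS}, while its existential fragment is decidable \cite{KLNOW}. Proposition~\ref{prop:dec} below shows that this also happens for generalised polynomials.

For an ordinary polynomial of degree at least $2$, finite differences give an existential definition of multiplication, and the Davis--Putnam--Robinson--Matiyasevich (DPRM) theorem \cite{Mat} applies. For generalised polynomials, the integer parts produce unbounded errors in such identities. Moreover, generalised polynomials can behave exceptionally on sets of density zero \cite{ByK}, and an existential formula has to remain correct when its witnesses lie in such a set.

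\subsection{New results}
Fix $g\colon\ZZ\to\ZZ$. We call a subset of $\ZZ^k$ \emph{Diophantine} if it is defined in $(\ZZ;+,1,g)$ by a formula built from equations using only $\wedge$, $\vee$ and $\exists$. \emph{Hilbert's tenth problem for $g$} asks whether a given finite system of equations of the forms
\[
x_i=1,\qquad x_i+x_j=x_k,\qquad g(x_i)=x_j
\]
has a solution in integers. It is equivalent to the decision problem for sentences of the kind just described.

A set of integers is \emph{negligible} if it has upper Banach density zero. We say that $g$ is \emph{essentially linear} if there are a finite set $S\subseteq\RR$ and a constant $C$ such that
\[
\min_{s\in S}|g(n)-sn|\le C
\]
for all $n$ outside a negligible set.

\begin{alphatheorem}\label{thm:A}
Let $g\colon\ZZ\to\ZZ$ be a generalised polynomial which is not essentially linear. Then the order on $\ZZ$ is Diophantine, and Hilbert's tenth problem for $g$ is undecidable.
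\end{alphatheorem}

There is no assumption on the coefficients of $g$. In particular, Konieczny's conjecture holds without order, negation or universal quantifiers.

\begin{corollary}
If a generalised polynomial $g\colon\ZZ\to\ZZ$ satisfies \eqref{eq:growth}, then the positive existential theory of $(\ZZ;+,1,g)$ is undecidable. This applies to \eqref{eq:kon} whenever $\alpha\beta\ne0$.
\end{corollary}

Theorem~\ref{thm:A} also covers sequences of linear growth, such as $\ip{n\{\alpha n\}}$ with $\alpha$ irrational. When $g$ is computable, for instance when its coefficients are algebraic, we determine the Diophantine sets completely.

\begin{alphatheorem}\label{thm:B}
Let $g$ be as in Theorem~\ref{thm:A}, and suppose that $g$ is computable. Then a subset of $\ZZ^k$ is Diophantine if and only if it is recursively enumerable. In particular, multiplication is Diophantine.
\end{alphatheorem}

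One might expect multiplication to be Diophantine in all cases of Theorem~\ref{thm:A}. This is false, even under the assumption \eqref{eq:growth}.

\begin{alphatheorem}\label{thm:C}
Let $g_\beta(n)=\nint{\beta\nint{n/\beta}^2}$. For all $\beta\in(0,1/3)$ outside a meagre set, multiplication is not existentially definable in $(\ZZ;<,+,1,g_\beta)$.
\end{alphatheorem}

\subsection{Proof outline}
In Section~\ref{sec:heights} we reduce Theorem~\ref{thm:A} to coding a number field in which heights can be compared. The idea of combining height comparisons with the canonical height on an elliptic curve is due to Garcia-Fritz, Pasten and Vidaux \cite{GPV}, who work over $\QQ$. Our version allows any number field and any positive rank.

In Section~\ref{sec:relations} we represent $g$ on a nilmanifold, following Bergelson and Leibman \cite{BL}. We show that finitely many linear equations between shifts of $g$ can both locate a point of the orbit and certify that the values of $g$ there are not exceptional.

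In Section~\ref{sec:A} we extract a bilinear form from $g$ by discrete differentiation, as was done for \eqref{eq:kon} in \cite{Kon}. The form is only known up to a bounded error. From it we obtain in turn the order, multiplication up to a constant factor, exact polynomial equations between certain real numbers, and the required number field. Theorems~\ref{thm:B} and~\ref{thm:C} are proved in the last two sections.

\subsection{Future directions}
\subsubsection{Essentially linear sequences}
The hypothesis of Theorem~\ref{thm:A} cannot be dropped. Every non-empty finite set of algebraic slopes occurs in a decidable example. There are also decidable examples whose full first-order theory, with order, is undecidable by \cite[Thm.~B]{Kon}.

\begin{proposition}\label{prop:dec}
The existential theory of $(\ZZ;+,1,g)$ is decidable in the following cases:
\begin{enumerate}
\item[(i)] $g(n)=\ip{s_jn}$ for $n\equiv j\bmod m$, where $s_1,\dots,s_m$ are real algebraic numbers;
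\item[(ii)] $g$ is the indicator function of $\{n:\fpa{\sqrt2n^2}<1/5\}$.
\end{enumerate}
\end{proposition}
\begin{proof}
In case (i), splitting into cases leaves systems of linear inequalities with algebraic coefficients. Their solvability in integers is decidable, because one can decide whether a convex semialgebraic set contains an integer point \cite{KP}.

In case (ii), fix the value of each occurrence of $g$ and parametrise the solutions of the resulting linear equations by $x\in\ZZ^k$. We have to decide whether a vector $(\sqrt2\ell_i(x)^2)_i$, with $\ell_i$ affine, can lie modulo $1$ in a given product of open arcs, subject to some linear inequations. By Weyl's theorem this vector is equidistributed in a coset of the subtorus spanned by the non-constant coefficient vectors of $(\ell_i(x)^2)_i$. An inequation is either identically false or excludes a set of density zero. It remains to decide whether the coset meets the product of arcs, which amounts to finitely many real linear systems over $\QQ(\sqrt2)$.
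\end{proof}

We do not classify the essentially linear generalised polynomials with decidable existential theory. Such a classification would have to include all sparse generalised polynomials.

\subsubsection{Uniformity}
Our formulas depend on $g$, and Propositions~\ref{prop:locate} and~\ref{prop:exact} do not construct them effectively. It would be interesting to know to what extent they can be chosen uniformly in the coefficients.

\subsection*{Notation}
We put $\NN=\{1,2,\dots\}$, $\nint{x}=\ip{x+1/2}$, $\{x\}=x-\ip{x}$ and $\fpa{x}=|x-\nint{x}|$. Vectors are measured in the supremum norm. A set of integers is \emph{syndetic} if it meets every sufficiently long interval. Implied constants never depend on the free variables of the formula being constructed.

\section{Heights}\label{sec:heights}

A \emph{coding} of a set $Y$ is a surjection from a Diophantine set onto $Y$ such that the relation of coding the same element is Diophantine. A relation between integers and elements of coded sets is called Diophantine if the corresponding relation between codes is. Such relations are closed under $\wedge$, $\vee$, $\exists$ and substitution of constants.

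Let $K$ be a number field. For an archimedean place $\nu$, let $|\cdot|_\nu$ be the usual absolute value and $d_\nu\in\{1,2\}$ the local degree. The logarithmic height is given by
\begin{equation}\label{eq:height}
h(a/b)=\sum_\nu d_\nu\log\max(|a|_\nu,|b|_\nu)-\log \mathrm N(a\cO_K+b\cO_K)
\qquad(a,b\in\cO_K,\ b\neq0).
\end{equation}
Consider the following properties.
\begin{enumerate}
\item[$(\mathsf H_1)$] The field $K$ has a coding for which addition and multiplication are Diophantine.
\item[$(\mathsf H_2)$] For all $m_1,\dots,m_k\in\ZZ$ there is $C_0$ such that, for each $C\in\RR$, some Diophantine relation on $K^k$ is implied by $\sum m_ih(x_i)\le C$ and implies $\sum m_ih(x_i)\le C+C_0$.
\end{enumerate}
Let $E$ be the elliptic curve $y^2=x^3-2$, on which $(3,5)$ has infinite order. Under $(\mathsf H_1)$ the relation $\ne$ on $K$ is Diophantine, so $E(K)$ has a coding for which the group law and the map $P\mapsto x(P)$ are Diophantine. Here we put $x(O)=0$.

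\begin{proposition}\label{prop:criterion}
Suppose that $(\mathsf H_1)$ and $(\mathsf H_2)$ hold. Then there is a point $P_1\in E(K)$ of infinite order such that the set $\ZZ P_1$ and the relation $\{(aP_1,bP_1,abP_1):a,b\in\ZZ\}$ are Diophantine. Consequently, Hilbert's tenth problem for $g$ is undecidable.
\end{proposition}
\begin{proof}
We use the theorems of Mordell--Weil and N\'eron--Tate \cite[Ch.~VIII]{Sil}. For a suitable $m\in\NN$, the Diophantine group $M=mE(K)$ is free, with a basis $P_1,\dots,P_\rho$, $\rho\geq1$. There is a positive definite quadratic form $\hh$ on $M\otimes\RR$ with $\hh(P)=h(x(P))+O(1)$ on $M$. Put $\pr PQ=\hh(P+Q)-\hh(P)-\hh(Q)$. Then $(\mathsf H_2)$ extends to integer combinations of values of $h$, $\hh$ and $\pr\cdot\cdot$.

Fix $i$, and let $c(P)$ be the $i$-th coordinate of $P\in M$. We claim that the relation $c(P)c(Q)=c(R)$ is Diophantine. Consider the following conditions on $U,U'\in M$:
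\begin{equation}\label{eq:U}
\pr U{P_j}=O(1),\quad \pr{U'}{P_j}=O(1)\quad(j\ne i),\qquad \pr{U'}{P_i}=\pr UP+O(1).
\end{equation}
The map $U\mapsto(\pr U{P_j})_j$ embeds $M$ as a lattice in $\RR^\rho$. Hence, with constants independent of $P$, there are solutions with $y:=\pr U{P_i}$ arbitrarily large. By $(\mathsf H_2)$, some Diophantine condition holds for all these solutions and implies \eqref{eq:U} with larger constants.

Assume this condition. Expanding $P,Q,R$ in the basis and using positive definiteness, we get
\begin{equation}\label{eq:U2}
\big|\pr{U'}Q-\pr UR-\big(c(P)c(Q)-c(R)\big)y\big|\le C_1\Sigma,
\end{equation}
where $\Sigma=\hh(P_1)+\hh(P)+\hh(Q)+\hh(R)$ and $C_1$ is a fixed positive integer. Add a Diophantine condition which implies
\[
\big|\pr{U'}Q-\pr UR\big|+C_1\Sigma<y
\]
and which holds whenever $y$ exceeds the left side by a sufficiently large constant. By \eqref{eq:U2}, the two conditions together force $|c(P)c(Q)-c(R)|<1$. Conversely, if $c(P)c(Q)=c(R)$, then both can be met by taking $y$ large. This proves the claim.

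In particular, the vanishing of any coordinate is Diophantine, and hence so is $\ZZ P_1$. The claim for $i=1$ gives the multiplication on $\ZZ P_1$. Solvability of a polynomial equation over $\ZZ$ can now be effectively translated into a positive existential sentence about $(\ZZ;+,1,g)$, and the DPRM theorem gives undecidability.
\end{proof}

\section{Linear relations}\label{sec:relations}

\subsection{Nilsystems}
By an \emph{affine nilsystem} we mean the following. The space is $X=G/\Gamma$, where $G$ is a connected, simply connected nilpotent Lie group and $\Gamma$ is a lattice. The transformation is induced by $T(x)=aA(x)$, where $a\in G$ and $A$ is a unipotent automorphism with $A(\Gamma)=\Gamma$. We require it to be ergodic for the Haar measure $\mu$. Every ergodic translation of a connected nilmanifold has this form. We write $\bar x=x\Gamma$.

We refer to \cite{HK} for the following standard facts. Affine nilsystems are minimal, uniquely ergodic and distal. The elements of $G$ with a positive power in $\Gamma$ form a dense subgroup $G_\QQ$, which is the set of rational points in suitable exponential coordinates. Polynomials on $G$ are taken in these coordinates. The group $G\rtimes_A\ZZ$ is nilpotent. For any unipotent affine map $T$, the point $T^c(x)$ is a polynomial function of $(c,x)$.

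We use two deeper results. The first is due to Bergelson and Leibman \cite[Thm.~A]{BL}.
\begin{enumerate}
\item[(BL)] Every bounded generalised polynomial map $\ZZ\to\RR^k$ is obtained by evaluating a piecewise polynomial map along an orbit of an ergodic translation of a compact nilmanifold. There are finitely many pieces, and they are semialgebraic subsets of the coordinate cubes of the connected components.
\end{enumerate}
The second is due to Parry \cite{Par71}, \cite[Thm.~5.1]{Par73}; see also \cite[Ch.~13]{HK}.
\begin{enumerate}
\item[(P)] Every invariant sub-$\sigma$-algebra of an affine nilsystem is, up to null sets, induced by a factor map $\pi$ onto an affine nilsystem $G'/\Gamma'$. This map has the form $\pi(x\Gamma)=b\psi(x)\Gamma'$, where $b\in G'$ and $\psi\colon G\to G'$ is a continuous surjective homomorphism with $\psi(\Gamma)\subseteq\Gamma'$.
\end{enumerate}

A \emph{model} of a sequence $f\colon\ZZ\to\ZZ$ consists of an affine nilsystem, an orbit $o_n=T^no_0$ in $X$, an open set $\Omega\subseteq X$ of full measure, and a finite sum $F(t,\cdot)=\sum_kt^kF_k$ in which each $F_k\colon\Omega\to\RR$ is locally polynomial. We require that $o_n\in\Omega$ and
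\[
f(n)=F(n,o_n)
\]
for all $n$ outside a negligible set $\cE$. For $z\in G$ with $\bar z\in\Omega$, let $P_z$ be the polynomial on $\RR\times G$ such that $F(t,\bar x)=P_z(t,x)$ for $x$ near $z$.

\begin{lemma}\label{lem:model}
Let $g$ be as in Theorem~\ref{thm:A}. Some sequence $f(n)=g(qn+j)$, with $q\in\NN$ and $j\in\ZZ$, has a model such that
\begin{enumerate}
\item[(i)] $\partial_tP_z$ is non-constant for some $z$;
\item[(ii)] the functions $F_k\circ T^c$ generate the Borel $\sigma$-algebra, up to null sets.
\end{enumerate}
\end{lemma}
\begin{proof}
Using $\ip x=x-\{x\}$, write $g(n)=\sum_kn^kg_k(n)$ with bounded generalised polynomials $g_k$. Apply (BL) to $(g_k)_k$, and let $q$ be the number of connected components. Each sequence $g(qn+j)$ then has a model on one component, with $\Omega$ the union of the interiors of the pieces. Indeed, by unique ergodicity the visits to a closed null set form a negligible set. If (i) failed for all $j$, then $g$ would be essentially linear, since there are finitely many pieces and they are bounded.

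Take a model satisfying (i), and apply (P) to the $\sigma$-algebra generated by the functions $F_k\circ T^c$. Then $F_k=F_k'\circ\pi$ almost everywhere. In exponential coordinates $\psi$ is a linear surjection, so each local polynomial representing $F_k$ is a polynomial in $b\psi(x)$. The resulting local polynomials on $G'/\Gamma'$ agree almost everywhere with $F_k'$, and hence agree on overlaps. They give a model on the factor, with open set $\pi(\Omega)$, which satisfies (i) and (ii).
\end{proof}

We fix $f$ and its model from now on.

\subsection{Differentiation}
Let $\Delta$ be the group of the maps
\[
\delta_{c,\gamma}(t,x)=(t+c,T^c(x)\gamma)\qquad(c\in\ZZ,\ \gamma\in G_\QQ).
\]
For a polynomial $P$ on $\RR\times G$ we can write
\begin{equation}\label{eq:expand}
P\circ\delta_{c,\gamma}=\sum_m m(c,\gamma)P^{(m)},
\end{equation}
where $m$ runs over finitely many monomials and the polynomials $P^{(m)}$ do not depend on $(c,\gamma)$. The values $m(c,\gamma)$ are rational. Thus the $\QQ$-span of $P\circ\Delta$ has finite dimension.

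\begin{lemma}\label{lem:descent}
Let $\cN$ be a $\Delta$-invariant $\QQ$-vector space of polynomials, and let $P\notin\cN$. Then the $\QQ$-span of $P\circ\Delta$ contains some $Q\notin\cN$ with $Q\circ\delta-Q\in\cN$ for all $\delta\in\Delta$. If $\cN=0$, then $Q$ is constant.
\end{lemma}
\begin{proof}
Each $\delta\in\Delta$ is a unipotent affine map of $\RR\times G$. Hence $R\circ\delta^k$ is polynomial in $k$ for every polynomial $R$, and $\delta$ acts unipotently on the span of $P\circ\Delta$. By Kolchin's theorem, the image of this span modulo $\cN$ has a non-zero fixed vector. Finally, a $\Delta$-invariant polynomial is independent of $x$ and periodic in $t$.
\end{proof}

Let $\cM$ be the $\QQ$-span of $1$ and all $P_z\circ\delta$, $\delta\in\Delta$. Call $x\in G$ \emph{regular} if $T^c\bar x\in\Omega$ for all $c\in\ZZ$; almost every point is regular. For regular $x$, let $F_{x,c}\in\cM$ be the polynomial such that
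\[
F_{x,c}(t,x')=F(t+c,T^c\bar x')\qquad\text{for $x'$ near $x$.}
\]

\begin{lemma}\label{lem:span}
Let $x$ be regular and let $N\subseteq\ZZ$ be negligible. Then each $P_z\circ\delta$ is a rational linear combination of the $F_{x,c}$ with $c\notin N$. The same is true for any $\RR^2$-valued locally polynomial function in place of $F$.
\end{lemma}
\begin{proof}
Let $U$ be an open neighbourhood of $z$ on which $F$ is given by $P_z$, and put
\[
Y=\{(c,\gamma)\in(\ZZ\setminus N)\times\Gamma:T^c(x)\gamma\in U\}.
\]
For $(c,\gamma)\in Y$ we have $F_{x,c}=P_z\circ\delta_{c,\gamma}$.

No non-zero polynomial in $(c,\gamma)$ vanishes on $Y$. Indeed, after the invertible polynomial substitution $w=T^c(x)\gamma$, such a polynomial becomes $\sum_{k\le l}c^kR_k(w)$ with $R_l\ne0$. Choose a non-empty bounded open set $U'\subseteq U$ on which $|R_l|$ is bounded away from zero. By minimality, there are $(c,\gamma)\in Y$ with $w\in U'$ and $c$ arbitrarily large, and the polynomial does not vanish at these points once $c$ is large.

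It follows that the rational vectors $(m(c,\gamma))_m$, $(c,\gamma)\in Y$, lie in no hyperplane. Hence every coefficient $P_z^{(m)}$ in \eqref{eq:expand} is a rational combination of the required kind. The argument is unchanged for vector-valued functions.
\end{proof}

In particular, $\cM$ is spanned by $1$ and the $F_{x,c}$. Every constant in $\cM$ is therefore rational: evaluate it at $(n,x')$, where $\bar x'=o_n$, the point $x'$ is close to $x$, and the finitely many relevant integers $n+c$ avoid $\cE$.

\subsection{Separating points}
A \emph{linear relation} $\omega$ consists of an integer $w$ and a finitely supported family of integers $(w_c)_{c\in\ZZ}$. It determines a Diophantine set
\[
Z_\omega=\Big\{n\in\ZZ:\sum_cw_cf(n+c)=w\Big\}.
\]
Let $\Omega_\omega=\bigcap_{w_c\ne0}T^{-c}\Omega$. Let $O_\omega$ be the set of points of $\Omega_\omega$ in a neighbourhood of which $\sum_cw_cF(t+c,T^c\,\cdot\,)=w$ holds for all $t$. This set is open and closed in $\Omega_\omega$, so its boundary is null. For regular $x$, we have $\bar x\in O_\omega$ if and only if $\sum_cw_cF_{x,c}=w$. Shifting the coefficients by $c$ replaces $Z_\omega$ and $O_\omega$ with $Z_\omega-c$ and $T^{-c}O_\omega$.

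\begin{lemma}\label{lem:ZO}
The sets $Z_\omega$ and $\{n:o_n\in O_\omega\}$ differ by a negligible set.
\end{lemma}
\begin{proof}
Discard the negligible set of $n$ such that $n+c\in\cE$ for some $c$ with $w_c\ne0$. Then $o_n\in O_\omega$ implies $n\in Z_\omega$. Almost every point of $\Omega_\omega\setminus O_\omega$ has a neighbourhood on which $\sum_cw_cF(t+c,T^c\,\cdot\,)-w$, as a polynomial in $t$, has bounded coefficients and a leading coefficient bounded away from zero. Only finitely many remaining $n\in Z_\omega$ have $o_n$ in such a neighbourhood. Finitely many of these neighbourhoods, together with $O_\omega$, cover all but a closed set of arbitrarily small measure. The claim follows from unique ergodicity.
\end{proof}

\begin{lemma}\label{lem:generate}
The sets $O_\omega$ generate the Borel $\sigma$-algebra of $X$, up to null sets.
\end{lemma}
\begin{proof}
Suppose not, and apply (P) to the $\sigma$-algebra they generate. We first find a symmetry of finite order which preserves the fibres of $\pi$.

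The fibres correspond to the cosets of $H=\psi^{-1}(\Gamma')$. Thus $A(H)=H$ and $H\ne\Gamma$. Also $H\cap G_\QQ\ne\Gamma$, because either $\ker\psi$ is a non-trivial connected rational subgroup, or $H$ is a lattice containing $\Gamma$. A proper subgroup of a nilpotent group is properly contained in its normaliser. Applying this to $\Gamma\rtimes_A\ZZ$ inside $(H\cap G_\QQ)\rtimes_A\ZZ$, we obtain $y\in H\setminus\Gamma$ and $l\in\NN$ such that
\[
y\Gamma y^{-1}=\Gamma,\qquad A(y)\in y\Gamma,\qquad y^l\in\Gamma.
\]
The map $S(x\Gamma)=xy\Gamma$ is well defined, has finite order and has no fixed points. It preserves $\mu$, commutes with $T$, and satisfies $\pi\circ S=\pi$. In particular it preserves each $O_\omega$ up to a null set.

Removing a closed null set from $\Omega$, which does not change $\cM$, we may assume that $\Omega$ is $S$-invariant. Put $F^S(t,\bar x)=F(t,S\bar x)$. Choose a regular $x$ such that $\bar x$ and $S\bar x$ lie in the same sets $O_\omega$. Then there is a $\QQ$-linear map $\sigma$ on $\cM$ with
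\[
\sigma(1)=1,\qquad \sigma(F_{x,c})=F^S_{x,c}\quad(c\in\ZZ).
\]
The local polynomial of $F^S$ at $z$ is $P_{zy}\circ\delta_{0,y}$. Hence Lemma~\ref{lem:span}, applied to the pair $(F,F^S)$, gives
\[
\sigma(P_z\circ\delta)=P_{zy}\circ\delta_{0,y}\circ\delta\qquad(\delta\in\Delta).
\]
Thus $\sigma$ maps $\cM$ to itself and commutes with the action of $\Delta$. Moreover, $\sigma^l(P_z)=P_{zy^l}\circ\delta_{0,y^l}=P_z$, so $\sigma^l=1$.

It follows that the kernel and the image of $\sigma-1$ intersect trivially. The image is $\Delta$-invariant. If it were non-zero, it would contain a non-zero constant by Lemma~\ref{lem:descent}. But the constants in $\cM$ are rational, so they lie in the kernel. Hence $\sigma=1$ and $F^S=F$. By Lemma~\ref{lem:model}(ii), $S$ is the identity almost everywhere, which is a contradiction.
\end{proof}

The next statement is the aim of this section. It has no exceptional set.

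\begin{proposition}\label{prop:locate}
Let $\mathcal V\subseteq\cM$ be a finite-dimensional subspace, and let $U\subseteq G$ be a neighbourhood of a regular point $x$. There are a syndetic Diophantine set $D$ and points $x_n\in U$ with $\bar x_n=o_n$, for $n\in D$, with the following property. For each $Q\in\mathcal V$, the function $n\mapsto Q(n,x_n)$ on $D$ is a rational linear combination of $1$ and finitely many shifts $f(n+c)$.
\end{proposition}
\begin{proof}
We may assume that $U$ injects into $X$. Enumerate the relations $\omega$ with $\bar x\in O_\omega$, and let $D_j$ be the intersection of the first $j$ of the sets $Z_\omega$. Each $D_j$ is Diophantine, and is syndetic by Lemma~\ref{lem:ZO} and unique ergodicity.

We claim that $o_{n_j}\to\bar x$ for every choice of $n_j\in D_j$. Let $\e>0$. Relations $\omega_1,\dots,\omega_k$ divide $\bigcap_i\Omega_{\omega_i}$ into open cells, according to membership in the sets $O_{\omega_i}$. By Lemma~\ref{lem:generate}, the identity map of $X$ is a limit in measure of maps which are constant on the cells of such partitions. So we can choose the $\omega_i$ and an open set $W\subseteq\bigcap_i\Omega_{\omega_i}$ with $\mu(W)>2/3$ which meets each cell in a set of diameter at most $\e$.

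Let $\ell$ be large. For $j$ large in terms of $\ell$, every $n\in D_j$ satisfies
\[
\{0\le c<\ell:T^c\bar x\in O_{\omega_i}\}\subseteq\{0\le c<\ell:n+c\in Z_{\omega_i}\}\qquad(1\le i\le k).
\]
By unique ergodicity and Lemma~\ref{lem:ZO}, both sides have $\mu(O_{\omega_i})\ell+o(\ell)$ elements, and the right side differs from $\{0\le c<\ell:T^co_n\in O_{\omega_i}\}$ in $o(\ell)$ elements. These estimates are uniform in $n$. Hence $T^c\bar x$ and $T^co_n$ lie in the same cell for all but $o(\ell)$ values of $c$. They both lie in $W$ for at least $\ell/3-o(\ell)$ values. So for some $0\le c<\ell$ they are within distance $\e$. Any limit point $o$ of $(o_{n_j})$ therefore satisfies $\inf_c\operatorname{dist}(T^co,T^c\bar x)=0$. By distality $o=\bar x$, which proves the claim.

For large $j$, the lifts $x_n\in U$ thus exist for all $n\in D_j$. By Lemma~\ref{lem:span}, it remains to show that for each fixed $c_0$ and all large $j$ we have
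\begin{equation}\label{eq:true}
f(n+c_0)=F_{x,c_0}(n,x_n)\qquad(n\in D_j).
\end{equation}
Otherwise, choose counterexamples $n_j\in D_j$. Pass to a subsequence along which, for every $c$, the truth value of $n_j+c\in\cE$ is eventually constant. The set $N$ of those $c$ for which it is eventually true is negligible, since each finite subset of $N$ has a translate in $\cE$. Lemma~\ref{lem:span} gives a rational identity $F_{x,c_0}=\sum_{c\notin N}w_cF_{x,c}$. After clearing denominators, this is one of the enumerated relations. As $x_{n_j}\to x$, for large $j$ we get
\[
f(n_j+c_0)=\sum_cw_cf(n_j+c)=\sum_cw_cF_{x,c}(n_j,x_{n_j})=F_{x,c_0}(n_j,x_{n_j}).
\]
This contradiction proves \eqref{eq:true}.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

\subsection{Setup}
Apply Lemma~\ref{lem:descent} to a polynomial $P_z$ from Lemma~\ref{lem:model}(i), with $\cN=\{P:\partial_tP\text{ is constant}\}$. We obtain $Q\in\cM$ such that $R=\partial_tQ$ is non-constant, but $R\circ\delta-R$ is constant for every $\delta\in\Delta$. Since $G_\QQ$ is dense, $R(t,x\gamma)-R(t,x)$ is a homomorphism of $\gamma\in G$, independent of $(t,x)$. Taking $\delta=\delta_{1,1_G}$, we see that this homomorphism is $A$-invariant and that $R(t,1_G)$ is affine in $t$.

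The space of continuous $A$-invariant homomorphisms $G\to\RR$ is defined over $\QQ$. Choose a basis $\chi=(\chi_1,\dots,\chi_r)$ with $\chi(\Gamma)\subseteq\ZZ^r$; we allow $r=0$. Then
\begin{equation}\label{eq:Q}
Q(t,x)=\tfrac12\lambda t^2+t\big(b\cdot\chi(x)+\lambda_0\big)+Q_0(x),\qquad(\lambda,b)\ne(0,0).
\end{equation}
Changing the sign of $Q$, we assume $\lambda\ge0$. We have $\chi(G_\QQ)=\QQ^r$ and $\chi(Tx)=\chi(x)+\alpha$, where $\alpha=\chi(a)$. By ergodicity, the vector $d=(1,\alpha)$ lies in no proper rational subspace of $\RR^{1+r}$.

Let $L=\ZZ^{1+r}$. For $v=(n,k)\in\RR\times\RR^r$ put
\[
n(v)=n,\qquad\xi(v)=n\alpha-k,\qquad\varphi(v)=b\cdot\xi(v),\qquad u(v)=\lambda n(v)+\varphi(v).
\]
The linear form $u$ is non-zero, $\xi(d)=0$, and $\xi(L)$ is dense in $\RR^r$. Define a symmetric bilinear form by
\begin{equation}\label{eq:B}
B(v,w)=n(v)u(w)+n(w)\varphi(v).
\end{equation}

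Apply Proposition~\ref{prop:locate} to the span of $Q\circ\Delta$, with $U$ bounded and $\chi(U)$ of diameter less than $1/10$. Fix a lift $\tilde o$ of $o_0$. For $n\in D$ there is a unique $v_n\in L$ with $n(v_n)=n$ and $\xi(v_n)=\chi(x_n)-\chi(\tilde o)$.

A \emph{strip} is a set of the form $\{v_n+e:n\in D,\ e\in Y\}$ with $Y\subseteq L$ finite. We use $(n,e)$ as a code for $v_n+e$. The map $\xi$ is bounded on each strip. Conversely, since $D$ is syndetic, each subset of $L$ on which $\xi$ is bounded lies in a strip. We only use strips containing all $v\in L$ with $|\xi(v)|\le1$, so that $n(v)$ takes every integer value. \emph{All vector variables in our formulas range over fixed strips.}

A real function $\Phi$ on a coded set is \emph{approximable} if some Diophantine relation assigns to each argument $p$ at least one integer, and only integers of the form $\Phi(p)+O(1)$. Rational linear combinations of approximable functions are approximable. For approximable $\Phi$ and $\Psi$, and any given $C$, some Diophantine condition is implied by $|\Phi-\Psi|\le C$ and implies $\Phi-\Psi=O(1)$. This needs only a finite disjunction, and no order. We write such a condition as $\Phi\approx\Psi$. The strips and the constants $C$ are always taken large enough to admit the witnesses we describe.

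\begin{lemma}\label{lem:strip}
On any strips, the relations $n(v)=m$, $v=w$ and $v+w=v'$ are Diophantine. So is membership in a fixed coset of $pL$, for $p\in\NN$. The form $B$ is approximable.
\end{lemma}
\begin{proof}
The first relation is clear. Let $v,w,v'$ have codes with second components $e_1,e_2,e_3$, and fix $\zeta=\xi(v_{n_0})$ with $n_0\in D$. If $n(v)+n(w)=n(v')$, then $\xi(v+w-v')$ is an integer vector within $1/5$ of $\zeta+\xi(e_1+e_2-e_3)$. Whether it vanishes thus depends only on $e_1,e_2,e_3$. This deals with addition, and equality is similar. The condition $v\in e+pL$ says that $v=e+pw$ for some $w$ in a suitable strip.

For $e=(c,k)\in L$, choose $\gamma\in G_\QQ$ with $\chi(\gamma)=-k$. By \eqref{eq:Q},
\[
Q\circ\delta_{c,\gamma}(n,x_n)=\Phi(v_n+e)+O_e(1),\qquad
\Phi(v):=\tfrac12\lambda n(v)^2+n(v)\big(\varphi(v)+b\cdot\chi(\tilde o)+\lambda_0\big).
\]
So $\Phi$ is approximable on every strip by Proposition~\ref{prop:locate}. Finally, $B(v,w)=\Phi(v+w)-\Phi(v)-\Phi(w)$.
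\end{proof}

\subsection{Order}
Put $V=u(\QQ^{1+r})$. This is a non-zero, finite-dimensional $\QQ$-subspace of $\RR$.

\begin{lemma}\label{lem:dichotomy}
At least one of the following holds.
\begin{enumerate}
\item[(a)] There are a Diophantine set $\Theta$ of pairs of vectors and a bounded function $\theta\colon\Theta\to\RR$ such that the closure of $\theta(\Theta)$ contains $[0,1]$, and $(m,p)\mapsto m\theta(p)$ is approximable on $\ZZ\times\Theta$.
\item[(b)] The space $V$ is a number field, and $\lambda>0$. For each $C$, the image under $u$ of some strip contains all $x\in u(L)$ such that $|\sigma(x)|\le C$ for every embedding $\sigma\ne\mathrm{id}$ of $V$ in $\mathbb C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $s=u(e)$ with $e\in L$. The map $m\mapsto sm$ is approximable, since $B(v,e)=sn(v)+O(1)$. Let $W_s$ be the smallest rational subspace of $\RR^{1+r}\times\RR^{1+r}$ containing $(d,sd)$. Consider the linear form $\theta(w,w')=u(w')-su(w)$, which vanishes at $(d,sd)$.

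Suppose that for some $s$ this form is non-zero on $W_s$. By Kronecker's theorem, $(W_s\cap L^2)+\RR(d,sd)$ is dense in $W_s$. Hence the values of $\theta$ at the lattice points within some bounded distance of $\RR(d,sd)$ approximate every point of $[0,1]$. At these lattice points $\xi(w)$, $\xi(w')$ and $n(w')-sn(w)$ are bounded. Let $\Theta$ consist of the pairs in a suitable strip with $n(w')\approx sn(w)$. Then $\theta$ is bounded on $\Theta$, and \eqref{eq:B} gives
\[
B(v,w')-sB(v,w)=n(v)\theta(w,w')+O(1).
\]
So (a) holds.

Suppose instead that the form vanishes on $W_s$ for every $s\in u(L)$. The first projection of $W_s$ is rational and contains $d$, so it is the whole space. It follows that $sV\subseteq V$. Thus $V$ is closed under multiplication, and is therefore a number field. For each embedding $\sigma$, extend $\sigma\circ u$ from $\QQ^{1+r}$ to an $\RR$-linear map $u_\sigma\colon\RR^{1+r}\to\mathbb C$. The identity $u_\sigma(w')=\sigma(s)u_\sigma(w)$ holds at the rational points of $W_s$, and hence at $(d,sd)$. This gives $(s-\sigma(s))u_\sigma(d)=0$ for all $s$, so $u_\sigma(d)=0$ for $\sigma\ne\mathrm{id}$.

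The common kernel $N$ of the maps $u_\sigma$ is a proper rational subspace. It does not contain $d$, so $\lambda=u(d)\ne0$. If $x=u(v)$ is as in (b), with $v\in L$, then every $u_\sigma$ is bounded at $v-(x/\lambda)d$. This vector is therefore within a bounded distance of $N$. Subtracting an element of $L\cap N$ from $v$, we keep $u(v)=x$ and make $\xi(v)$ bounded.
\end{proof}

\begin{proposition}\label{prop:order}
The order on $\ZZ$ is Diophantine.
\end{proposition}
\begin{proof}
It suffices to find a Diophantine set which is bounded below and contains all large integers. Translating it and adding finitely many elements then gives $\NN$.

In case (a), multiply $m$ by the same $\theta(p)$ twice. This gives an integer $y$ with $|y-m\theta(p)^2|\le C$, for a fixed $C\in\NN$. Consider the set of $m$ for which we can obtain $y\in\{C+1,\dots,3C+3\}$. All its elements are positive. It contains every large $m$, since we can choose $p$ with $|m\theta(p)^2-(2C+2)|<1$.

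In case (b), on any strips we have
\begin{equation}\label{eq:product}
n(v)=u(v)/\lambda+O(1),\qquad B(v,w)=u(v)u(w)/\lambda+O(1).
\end{equation}
Put $I=u(L)$ and fix $m_0\in\NN$ with $m_0\cO_V\subseteq I$. Let $m_1\in m_0\NN$ and let $p$ be an odd prime, both to be chosen later. Consider the set of $m$ for which there are vectors $v,w,w',y_1,\dots,y_4$ with
\begin{equation}\label{eq:order}
n(v)\approx m,\quad n(w')\approx B(w,w),\quad B(v,w')\approx\sum_{i=1}^4B(y_i,y_i),\quad u(w)\in m_1+pI.
\end{equation}
The last condition defines a union of cosets of $pL$, so this set is Diophantine.

Let $m$ be large. Since $m_0\cO_V$ is a lattice in $V\otimes\RR$, it contains a totally positive element $x=\lambda m+O(1)$ whose other conjugates are bounded. By Siegel's theorem \cite{Sie}, $x=a_1^2+\dots+a_4^2$ with $a_i\in V$. This smooth quadric has a rational point and so satisfies weak approximation. As $p$ is odd, it has integral points over all completions above $p$. We may therefore take the $a_i$ integral above $p$, and choose an integer $M\equiv1\bmod p$ with $Ma_i\in\cO_V$ for all $i$.

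By Dirichlet's unit theorem, there is a unit $\epsilon\equiv1\bmod p$ with $|\sigma(\epsilon)|$ arbitrarily small for all $\sigma\ne\mathrm{id}$; if $V=\QQ$, take $\epsilon=1$. Put $z=m_1M\epsilon\in m_1+pI$. We can arrange that $z$, $z^2$ and $za_i$, which lie in $I$, have absolute value at most $1$ under each $\sigma\ne\mathrm{id}$. By (b) and \eqref{eq:product}, suitable preimages of $x,z,z^2,za_i$ under $u$ satisfy \eqref{eq:order}. The strips and constants needed for the first three conditions do not depend on $m$, $m_1$ or $p$. We fix them now.

Conversely, \eqref{eq:order} implies $u(w')=u(w)^2+O(1)$ and $u(v)u(w')\ge-O(1)$. So there is $C_1$ such that $|u(w)|\ge C_1$ implies $u(w')\ge1$, and hence $m\ge-O(1)$. Only finitely many $w$ in the strip have $|u(w)|<C_1$. Choose $m_1>C_1$, and then $p$ so large that none of these $w$ has $u(w)\in m_1+pI$. Our set is then bounded below.
\end{proof}

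From now on we use inequalities and absolute values of integers freely.

\begin{lemma}\label{lem:coarse}
There are a Diophantine relation $\Pi$ on $\NN^3$ and a constant $C_0\in\NN$ such that $\Pi(x,y,xy)$ always holds, and $\Pi(x,y,z)$ implies $xy/C_0\le z\le C_0xy$.
\end{lemma}
\begin{proof}
If $\lambda>0$, fix a large integer $M$. For $n(v)=Mx$ and $n(w)=My$, any approximation $z'$ of $B(v,w)$ equals $\lambda M^2xy+O(M(x+y))$, and so is comparable to $xy$. Require $z$ to be within a suitable constant factor of $z'$.

If $\lambda=0$, then we are in case (a). Let $C\in\NN$ bound the error of approximation, and put $M=4C+4$. Require that, for some $p\in\Theta$, approximations of $Mx\theta(p)$ and $Mz\theta(p)$ lie within $C+1$ of $M$ and $My$ respectively. If $z=xy$, this holds for $\theta(p)$ close enough to $1/x$. Conversely, it implies $|x\theta(p)-1|<1/2$ and $|z\theta(p)-y|<1/2$, so we can take $C_0=3$.
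\end{proof}

\subsection{Polynomial equations}
We next pass from approximate to exact arithmetic. We have no lower bound for the non-zero values of polynomials at elements of $u(L)$, since the coefficients of $u$ are arbitrary real numbers. A maximality argument takes its place.

\begin{proposition}\label{prop:exact}
Let $p\in\ZZ[X_1,\dots,X_l]$. On any strip, the relations $p(u(v_1),\dots,u(v_l))>0$ and $p(u(v_1),\dots,u(v_l))=0$ are Diophantine.
\end{proposition}
\begin{proof}
For a tuple $a=(v_1,\dots,v_l)$ in the strip, write $p(a)$ for the value in question and put $\|a\|=1+\max_i|n(v_i)|$. Let $e=\max(1,\deg p)$. If $n(v)=N$, then $B(v,v_i)=Nu(v_i)+O(\|a\|)$. Iterating and adding, we obtain a Diophantine relation which assigns to each $(a,N)$ at least one integer $y$, and only integers with
\begin{equation}\label{eq:Np}
|y-Np(a)|\le C\|a\|^e.
\end{equation}
By Lemma~\ref{lem:coarse}, some Diophantine condition on $(a,J)$ implies $J\ge C\|a\|^e$ and holds for all sufficiently large $J$. Then $p(a)>0$ if and only if there are $N\ge1$ and such $y,J$ with $y>J$.

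Similarly, there is a Diophantine relation $\Xi(a,a',H)$, for $H\in\NN$, such that
\begin{equation}\label{eq:Xi}
C_0H|p(a')|<|p(a)|\ \Longrightarrow\ \Xi(a,a',H)\ \Longrightarrow\ H|p(a')|<|p(a)|.
\end{equation}
It asserts that for some $N\ge1$, some $y,y'$ assigned to $(a,N)$ and $(a',N)$, some common error bound $J$ as above, and some $z$, we have $\Pi(H,|y'|+J,z)$ and $C_0z<|y|-J$. The first implication follows by taking $N$ large, and the second follows from \eqref{eq:Np}.

We turn to the equation, and may assume that $p(a)$ is not always zero. An \emph{$(H,M)$-chain} is a sequence $a_1,\dots,a_k$ with
\[
\|a_i\|\le H,\quad p(a_i)\ne0\quad(i\le k),\qquad H^M|p(a_{i+1})|<|p(a_i)|\quad(i<k).
\]
Call $k$ \emph{attainable} if for every $M$ there are $(H,M)$-chains of length $k$ with $H$ arbitrarily large. Clearly $1$ is attainable.

Each $p(a)$ is a combination of a fixed list of $\rho$ real numbers, with integer coefficients of size $O(\|a\|^e)$. So in a chain of length $\rho+1$ there is a non-trivial integer relation $\sum m_ip(a_i)=0$ with $m_i=O(H^{e\rho})$. This is impossible when $M>e\rho$ and $H$ is large, as the first non-zero term dominates. Hence there is a largest attainable $k$. Fix $M_0,H_0\in\NN$ such that there is no $(H,M_0)$-chain of length $k+1$ with $H\ge H_0$.

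By Lemma~\ref{lem:coarse}, some Diophantine condition on $(H,H')$ implies $H'\ge H^{M_0}$ and always has a solution with $H'=O(H^{M_0})$. We claim that $p(a)=0$ if and only if there are such $H\ge H_0$ and $H'$, and tuples $a_1,\dots,a_k$, for which
\[
\|a_i\|\le H\quad(i\le k+1),\qquad\Xi(a_i,a_{i+1},H')\quad(i\le k),
\]
where $a_{k+1}=a$. If $p(a)=0$, take an $(H,M_0+1)$-chain of length $k$ with $H$ large, and use \eqref{eq:Xi}. If $p(a)\ne0$, the displayed conditions would give an $(H,M_0)$-chain of length $k+1$. This proves the claim.
\end{proof}

\subsection{A number field}
Let
\[
K=\{t\in\RR:tV\subseteq V\}.
\]
This is a number field, since it is a subring of $\RR$ which has finite dimension over $\QQ$.

\begin{lemma}\label{lem:field}
The field $K$ has a coding for which addition, multiplication and the order inherited from $\RR$ are Diophantine. There is a non-zero additive map $\kappa\colon L\to\cO_K$ whose graph is Diophantine on every strip.
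\end{lemma}
\begin{proof}
Let $e_0,\dots,e_r$ be the standard basis of $L$. Consider the tuples $(v_i,v_i')_{i=0}^r$ in a fixed strip such that
\[
v_i\in e_i+2L,\qquad u(v_i')u(v_j)=u(v_j')u(v_i)\qquad(0\le i,j\le r).
\]
They form a Diophantine set by Proposition~\ref{prop:exact}. The vectors $v_i$ have odd determinant, so the numbers $u(v_i)$ span $V$. Hence there is a unique real $t$ with $u(v_i')=tu(v_i)$ for all $i$, and $t\in K$. Every integer $t$ arises in this way: choose $v_i\in e_i+2L$ with $|\xi(v_i)|\le1/(|t|+1)$, and put $v_i'=tv_i$.

Fix a $\QQ$-basis $\tau_1,\dots,\tau_m$ of $K$. Each $\tau_j$ is a quotient of two elements of $u(L)$. We code $(t_1\tau_1+\dots+t_m\tau_m)/t_0$ by $m+1$ tuples as above, giving $t_0\ne0,t_1,\dots,t_m$. Every element of $K$ receives a code. The codes are covered by finitely many Diophantine sets, on each of which the coded number is a fixed rational function of values of $u$, with integer coefficients and non-zero denominator. By Proposition~\ref{prop:exact}, all polynomial equations and inequalities between elements of $K$ and values of $u$ are therefore Diophantine.

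Finally, choose a $K$-basis of $V$ inside $u(L)$. Let $\kappa(v)$ be the first coordinate of $u(v)$ in this basis, multiplied by a fixed positive integer which clears all denominators.
\end{proof}

Thus $(\mathsf H_1)$ holds. Extend $\kappa$ to a linear map from $\RR^{1+r}$ to $K_\RR=K\otimes\RR=\prod_\nu K_\nu$. Its kernel is a proper rational subspace, so $\kappa(d)\ne0$. On each strip,
\begin{equation}\label{eq:kappa}
\kappa(v)=n(v)\kappa(d)+O(1).
\end{equation}

\subsection{Comparing heights}
Let $S$ be the set of archimedean places at which $\kappa(d)$ is non-zero, and let $s=\sum_{\nu\in S}d_\nu\geq 1$. For $w\in\NN$, put $w_\nu=w$ if $\nu\in S$ and $w_\nu=1$ otherwise.

\begin{lemma}\label{lem:box}
For each $C$, some Diophantine relation between $a\in K$ and $w\in\NN$ holds whenever $a\in\cO_K$ and $|a|_\nu\le Cw_\nu$ for all $\nu$, and implies that $a\in\cO_K$ and $|a|_\nu=O(w_\nu)$ for all $\nu$.
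\end{lemma}
\begin{proof}
Choose $\tau_1,\dots,\tau_s\in\cO_K$ such that the elements $\tau_j\kappa(d)$ form a real basis of $K_\RR\kappa(d)=\prod_{\nu\in S}K_\nu$. Require that
\[
a=a_0+\sum_{j=1}^s\tau_j\kappa(v_j),\qquad|n(v_j)|\le C'w,
\]
for some vectors $v_j$ in a strip and some $a_0$ in a fixed finite subset of $\cO_K$. By \eqref{eq:kappa}, this implies the stated bounds. Conversely, expand the $S$-component of $a$ in the chosen basis and round its coefficients to obtain the integers $n(v_j)$. The remainder $a_0$ is an algebraic integer bounded at all archimedean places, so it has finitely many possible values.
\end{proof}

\begin{lemma}\label{lem:height}
Some Diophantine relation assigns to each $x\in K$ at least one $w\in\NN$, and only such $w$ that $h(x)=s\log w+O(1)$.
\end{lemma}
\begin{proof}
Fix integral representatives of the ideal classes of $K$, and $N\in\NN$ lying in all of them. By \eqref{eq:kappa}, there is $C_1\in\NN$ such that, in a fixed strip, $n(v)=C_1w$ implies $|\kappa(v)|_\nu\ge w$ for all $\nu\in S$.

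The relation asserts that there are such a vector $v$ and elements $a,b,a',b',a'',b''$, each related to $w$ as in Lemma~\ref{lem:box} with a large fixed $C$, for which
\begin{equation}\label{eq:bezout}
b\ne0,\qquad a=xb,\qquad aa'+bb'=N,\qquad aa''+bb''=N\kappa(v)^2.
\end{equation}
Suppose that this holds, and put $m_\nu=\max(|a|_\nu,|b|_\nu)$. Then $m_\nu\ll w_\nu$. The equation $aa'+bb'=N$ bounds the norm of $a\cO_K+b\cO_K$, and gives $m_\nu\gg1$ for $\nu\notin S$. The last equation gives $m_\nu\gg w$ for $\nu\in S$. Now \eqref{eq:height} yields $h(x)=s\log w+O(1)$.

Conversely, write a given $x$ as $a/b$, where $a\cO_K+b\cO_K$ is one of our representatives. The product $\prod_\nu m_\nu^{d_\nu}$ is at least $1$, so it is comparable to $w^s$ for some $w\in\NN$. By Dirichlet's unit theorem, after multiplying $a$ and $b$ by a common unit we have $m_\nu\asymp w_\nu$ for all $\nu$.

Let $z$ be $1$ or $\kappa(v)^2$, so that $|z|_\nu\ll w_\nu^2$. The equation $aX+bY=Nz$ has a solution in $\cO_K^2$, and also a solution in $K_\RR^2$ of size $O(w_\nu)$ at each place. Their difference is $t(b,-a)$ with $t\in K_\RR$. Approximating $t$ within $O(1)$ by an element of $\cO_K$, we obtain an integral solution of size $O(w_\nu)$. This provides the remaining witnesses in \eqref{eq:bezout}.
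\end{proof}

Given $m_1,\dots,m_k\in\ZZ$ and $x_1,\dots,x_k\in K$, let $w_i$ be assigned to $x_i$ by Lemma~\ref{lem:height}. Iterating Lemma~\ref{lem:coarse}, we obtain in a Diophantine way positive integers
\[
z_+\asymp\prod_{m_i>0}w_i^{m_i},\qquad z_-\asymp\prod_{m_i<0}w_i^{-m_i}.
\]
Then $s\log(z_+/z_-)=\sum m_ih(x_i)+O(1)$. Comparing $z_+/z_-$ with a rational constant gives $(\mathsf H_2)$. Theorem~\ref{thm:A} now follows from Propositions~\ref{prop:criterion} and~\ref{prop:order}.\qed

\section{Proof of Theorem \ref{thm:B}}

\subsection{Setup}
We keep the field $K\subseteq\RR$ from Section~\ref{sec:A} and the point $P_1$ from Proposition~\ref{prop:criterion}, and write $[c]=cP_1$. By the DPRM theorem, each recursively enumerable relation between integers $c_1,\dots,c_k$ is Diophantine as a relation between $[c_1],\dots,[c_k]$. If $g$ is computable, then all Diophantine sets are recursively enumerable. So it is enough to show that the map $n\mapsto[n]$ has a Diophantine graph.

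Fix a computable enumeration $(a_c)_{c\in\ZZ}$ of $K$. The next lemma approximates real numbers by coordinates of points on $E$, a device used by Poonen \cite{Poo}.

\begin{lemma}\label{lem:list}
The map $[c]\mapsto a_c$ has a Diophantine graph.
\end{lemma}
\begin{proof}
The group $\ZZ P_1$ is dense in the circle $E(\RR)$. Hence the numbers $z(i,j)=x([i])-x([j])$ are dense in $\RR$. Given $m$, we can compute a finite set $Y_m\subseteq K$ containing all elements of height at most $\hh([m])=m^2\hh(P_1)$. Indeed, these elements are roots of integer polynomials with explicitly bounded degrees and coefficients.

Now $a=a_c$ if and only if there are $[m],[i],[j],[i'],[j']$ such that
\[
h(a)\le\hh([m]),\qquad z(i,j)<a<z(i',j'),\qquad Y_m\cap\big(z(i,j),z(i',j')\big)\subseteq\{a_c\}.
\]
By $(\mathsf H_2)$, the first condition can be replaced by a Diophantine one which implies it and holds for all large $m$. The second is Diophantine by Lemma~\ref{lem:field}. The third is a decidable relation between $c,m,i,j,i',j'$.
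\end{proof}

\subsection{Identifying the integers}
Choose a $\QQ$-linear map $\tau\colon K\to\QQ$ with $\tau(\cO_K)\subseteq\ZZ$ whose real extension satisfies $\eta:=\tau(\kappa(d))\ne0$. Let $J(n,[c])$ assert that $n(v)=n$ and $\tau(\kappa(v))=c$ for some $v$ in a fixed strip. This relation is Diophantine by Lemmas~\ref{lem:field} and~\ref{lem:list}. Every $n$ is related to some $[c]$, and by \eqref{eq:kappa} there is $C\in\NN$ such that
\[
J(n,[c])\ \Longrightarrow\ |c-\eta n|\le C.
\]

Since $g$ is computable, the true positive existential sentences can be enumerated. Given $n$, we can therefore find $c$ with $J(n,[c])$. Hence $\eta$ is a computable real number. Fix $M\in\NN$ with $M|\eta|>3C$. Then $n=c$ if and only if there is $[c']$ with
\[
J(Mn,[c'])\qquad\text{and}\qquad|c'-M\eta c|<2C.
\]
The last condition is a recursively enumerable relation between $c$ and $c'$. Thus the graph of $n\mapsto[n]$ is Diophantine.\qed

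\section{Proof of Theorem \ref{thm:C}}

\subsection{Setup}
Fix an existential formula, and let $\mathcal B$ be the set of irrational $\beta\in(0,1/3)$ for which it defines the relation $n_2=n_1^2$ in $(\ZZ;<,+,1,g_\beta)$. There are countably many formulas, so it suffices to show that $\mathcal B$ is nowhere dense. Suppose that $\mathcal B$ is dense in an open interval $I$, and fix $\beta\in\mathcal B\cap I$. We shrink $I$ around $\beta$ so that its closure lies in $(0,1/3)$ and $\nint{\beta'\nint{1/\beta}}=1$ for all $\beta'\in I$.

After introducing variables and eliminating negations with the order, the formula becomes a disjunction of existentially quantified systems in variables $n_1,\dots,n_k$. Their conditions have the forms
\[
n_i=1,\qquad n_i+n_j=n_l,\qquad n_i<n_j,\qquad n_j=g_\beta(n_i).
\]
One of these systems has a sequence of solutions with $n_1\to\infty$. For each solution, put $x_i=\nint{n_i/\beta}$, so that $|\beta x_i-n_i|<\beta/2$. For each condition $n_j=g_\beta(n_i)$, the integer $e_{ij}=x_i^2-x_j$ is bounded. Passing to a subsequence, we assume that it is constant.

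\subsection{Changing the parameter}
Call $\beta'\in I$ \emph{admissible} for a solution if
\[
\fpa{\beta'x_i}<\beta'/2\quad\text{for all }i,\qquad
\big|\beta'x_j-\nint{\beta'x_j}+\beta'e_{ij}\big|<1/2\quad\text{for all }e_{ij}.
\]
The number $\beta$ is admissible. Also, admissibility says that $\beta'(1,x_1,\dots,x_k)$ lies in an open set $U\subseteq(\RR/\ZZ)^{k+1}$ which does not depend on the solution.

\begin{lemma}\label{lem:transfer}
If $\beta'$ is admissible, then the integers $n_i'=\nint{\beta'x_i}$ solve the same system with $g_{\beta'}$ in place of $g_\beta$.
\end{lemma}
\begin{proof}
We have $\nint{n_i'/\beta'}=x_i$. If $n_i<n_j$, then $x_i<x_j$ and hence $n_i'<n_j'$. Conditions $n_i=1$ are preserved by the choice of $I$. If $n_i+n_j=n_l$, then $|x_i+x_j-x_l|\le1$, so $|n_i'+n_j'-n_l'|<5\beta'/2<1$. If the system contains $n_j=g_\beta(n_i)$, then admissibility gives $|\beta'x_i^2-n_j'|<1/2$, so $n_j'=g_{\beta'}(n_i')$.
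\end{proof}

Pass to a subsequence of solutions for which the group of integer vectors orthogonal to all the vectors $(1,x_1,\dots,x_k)$ has the largest possible rank. Any integer vector outside this group is orthogonal to only finitely many of them. So the circles $\RR(1,x_1,\dots,x_k)$ modulo $\ZZ^{k+1}$ all lie in the subtorus $Y$ annihilated by this group, and by Weyl's criterion they become equidistributed in $Y$.

For any one solution, all $\beta'$ close enough to $\beta$ are admissible. Hence, for some $\e>0$, the points of $U\cap Y$ whose first coordinate is at distance more than $\e$ from $\beta$ form a non-empty open subset of $Y$. All but finitely many of the circles meet this subset. Since $\mathcal B$ is dense in $I$, all but finitely many solutions have an admissible $\beta'\in\mathcal B$ with $|\beta'-\beta|>\e$.

By Lemma~\ref{lem:transfer}, we then have both $n_2=n_1^2$ and $n_2'=(n_1')^2$. As $n_i'=(\beta'/\beta)n_i+O(1)$, it follows that
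\[
(\beta'/\beta)\,n_1^2=(\beta'/\beta)^2n_1^2+O(n_1).
\]
For large $n_1$ this contradicts $|\beta'-\beta|>\e$.\qed

\end{document}
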